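# Heat fluctuations in a long harmonic chain of active particles: condensation and universality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact large-deviation functions are scarce for interacting active particles, especially when the particles are many or their propulsion is not Gaussian. We study the heat that a harmonic chain of $N$ active particles delivers to a bath at one of its ends. For Gaussian propulsion we write the steady-state moment-generating function, for every $N$ and every observation time, as a single scalar determinant. This proves a formula hypothesized by Gupta and Sivak and fixes its range of validity. We then solve the thermodynamic limit of the uniform chain. The mean current is proportional to $N$, but for $n\ge2$ the $n$th cumulant grows as $N^{3(n-1)}$, with an explicit amplitude. The large-deviation function is explicit below the mean and vanishes cubically there. It is zero above the mean, where the excess heat condenses in a band-edge mode. Finally, we prove that run-and-tumble and active Brownian particles have the same limiting large-deviation function and the same leading cumulants.

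## I. Introduction

The heat $Q$ that a driven system exchanges with a bath during a time $\tau$ is random. At long times its distribution typically takes the form $P(Q=\mathcal Q\tau)\asymp e^{-\tau I(\mathcal Q)}$. Few many-body models allow the large-deviation function $I$ to be calculated.

Passive harmonic chains are one such family. Their scaled cumulant-generating function is an integral over the phonon transmission [1–3], and the cumulants remain bounded as the chain grows. Singularities of the prefactor can add linear tails to $I$ [4–6]. Riccati equations and related methods characterize these tails for thermal networks [7] and for other linear processes of fixed dimension [8,9], including one trapped active particle [10].

Much less is known for many active particles. The usual models are the active Ornstein-Uhlenbeck particle (AOUP), whose propulsion is Gaussian, and the run-and-tumble particle (RTP) and active Brownian particle (ABP), whose propulsion is not. For chains with active forces at the ends only, mean currents and instantaneous fluctuations have been obtained [11].

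The closest work to ours is that of Gupta and Sivak [12], in which every particle is an AOUP. They evaluated the scaled cumulant-generating function for $N=1,2$, checked the resulting formula numerically for $N=5,10$, and hypothesized it for all $N$. They left open the roles of system size, pinning and boundary conditions, and the case of RTPs and ABPs.

In this paper we prove their formula and address these questions. The main results concern $N\to\infty$. The slowest modes of a boundary-damped chain are known to relax at a rate of order $N^{-3}$ [13]. We show that bulk activity makes these modes dominate the heat fluctuations, and we obtain the resulting scaling functions exactly. We then prove that the large-deviation function of the heat per particle depends on the propulsion only through its power spectrum.

Section II defines the model. Section III computes the characteristic function at finite $N$. Section IV takes the thermodynamic limit, and Sec. V gives the cumulants. Section VI treats RTPs and ABPs, and Sec. VII summarizes. The longer proofs are in the appendices.

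## II. Setup

The positions $X$ and velocities $V=\dot X$ obey
$$M\dot V=-\Phi X-\Gamma V+F+B. \tag{1}$$
Here $M=\mathrm{diag}(m_1,\dots,m_N)$. The force matrix $\Phi$ is tridiagonal and positive definite. It contains the springs $k_1,\dots,k_{N-1}>0$, the end springs $k_{\rm L},k_{\rm R}\ge0$, and an optional pinning spring $k_{\rm p}\ge0$ on each particle.

The friction matrix $\Gamma$ and thermal noise $B$ act on particles 1 and $N$. The friction coefficients are $\gamma_{\rm L},\gamma_{\rm R}>0$, and the independent white noises satisfy $\langle\eta_\alpha(t)\eta_\alpha(t')\rangle=2\gamma_\alpha T_\alpha\delta(t-t')$ with $T_\alpha>0$, for $\alpha={\rm L,R}$. We abbreviate $\gamma\equiv\gamma_{\rm L}$ and $T\equiv T_{\rm L}$.

The active forces $F=(f_1,\dots,f_N)^\top$ are stationary and centered, and are independent of each other and of the baths. Their correlations are continuous and decay exponentially, with power spectra $S_\ell(\omega)$. Until Sec. VI the forces are Gaussian. The AOUPs of Ref. [12] have $S_\ell=2D^{\rm a}_\ell/[\omega^2+(t_\ell^{\rm a})^{-2}]$.

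We study the heat delivered to the left bath in the steady state, with the Stratonovich rule:
$$Q\equiv\int_0^\tau dt\,(\gamma v_1-\eta_{\rm L})v_1,\qquad Z(\lambda,\tau)\equiv\langle e^{\lambda Q}\rangle. \tag{2}$$
In the notation of Ref. [12], $Q=-Q_{\rm L}$ and $Z$ is the same function.

Let $G(\omega)=[\Phi-\omega^2M+i\omega\Gamma]^{-1}$. The response $h_\ell(t)$ of $v_1$ to a unit impulse on particle $\ell$ decays exponentially, and its Fourier transform is $\hat h_\ell=i\omega G_{1,\ell}$. We define
$$a_\ell\equiv2\gamma|\hat h_\ell|^2,\qquad A\equiv\sum_{\ell=1}^NS_\ell a_\ell,\qquad \mathcal T\equiv2\gamma_{\rm R}a_N. \tag{3}$$
The identity $G^*-G=2i\omega G^*\Gamma G$ gives
$$|1-2\gamma\hat h_1|^2=1-\mathcal T, \tag{4}$$
so the transmission $\mathcal T$ lies in $[0,1]$.

## III. Exact characteristic function

### A. Finite time

Let $\mathsf W(\Delta)$ be the convolution operator with Fourier multiplier $\Delta(\omega)$, restricted to $L^2(0,\tau)$. Let $\mathsf H$ have kernel $2\gamma h_1(t+t')$ for $0<t<\tau$ and $t'>0$. Its rank is at most $2N$. For every $N$, $\tau$ and real $\lambda$,
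$$\boxed{Z(\lambda,\tau)=[\det\mathsf M]^{-1/2},\qquad \mathsf M\equiv\mathsf W(\Delta_\lambda)-\lambda^2T^2\,\mathsf H\mathsf H^\dagger,} \tag{5}$$
where
$$\Delta_\lambda(\omega)\equiv1+\lambda T\mathcal T-\lambda(1+\lambda T)(T_{\rm R}\mathcal T+A). \tag{6}$$
Equation (5) holds when $\mathsf M$ is positive definite. Otherwise $Z=\infty$.

To prove this, put $\eta\equiv\eta_{\rm L}/\sqrt{2\gamma}$ and write, on $[0,\tau]$,
$$\sqrt{2\gamma}\,v_1=\mathsf V\eta+w,\qquad(\mathsf V\eta)(t)\equiv2\gamma\int_0^tdt'\,h_1(t-t')\eta(t').$$
The remainder $w$ is produced by the left noise before time zero, the right noise, and the active forces. It is independent of $\eta$ on $[0,\tau]$ and has covariance
$$\mathsf K=T\,\mathsf H\mathsf H^\dagger+\mathsf W(T_{\rm R}\mathcal T+A).$$
With $\mathsf R\equiv1-\mathsf V$ and the inner product $(\cdot,\cdot)$ of $L^2(0,\tau)$,
$$Q=-\tfrac12(\eta,[1-\mathsf R^\dagger\mathsf R]\eta)-(\mathsf R\eta,w)+\tfrac12\|w\|^2 .$$
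The first form is of trace class, because $\mathsf V+\mathsf V^\dagger=\mathsf W(4\gamma\,{\rm Re}\,\hat h_1)$ is positive with trace $2\gamma\tau/m_1$. This trace reproduces the Stratonovich term.

Since $\mathsf V$ is a Volterra operator, $\mathsf R$ is invertible, and $\mathsf R^\dagger\mathsf R$ is similar to $\mathsf R\mathsf R^\dagger$. The Gaussian integral over $\eta$ therefore gives
$$\langle e^{\lambda Q}|w\rangle=[\det\mathsf B]^{-1/2}\exp\!\big[\tfrac12\lambda(1+\lambda T)(w,\mathsf B^{-1}w)\big], \tag{7}$$
with $\mathsf B\equiv1+\lambda T(1-\mathsf R\mathsf R^\dagger)$. Averaging over $w$ gives $Z=\det[\mathsf B-\lambda(1+\lambda T)\mathsf K]^{-1/2}$.

Now split the input of the causal filter $1-2\gamma\hat h_1$ into times after and before zero. By Eq. (4),
$$\mathsf R\mathsf R^\dagger+\mathsf H\mathsf H^\dagger=1-\mathsf W(\mathcal T).$$
Hence $\mathsf B-\lambda(1+\lambda T)\mathsf K=\mathsf M$.

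The two integrals converge exactly when $\mathsf B$ and $\mathsf M$ are both positive definite. For $-1/T\le\lambda\le0$ both are. For other $\lambda$ we have $\mathsf M\le\mathsf B$, so the condition on $\mathsf M$ suffices. This proves Eq. (5).

As a check, $\lambda=-1/T$ gives $Z=\det(\mathsf R\mathsf R^\dagger)^{-1/2}=e^{\gamma\tau/m_1}$, the integral fluctuation theorem of Ref. [6].

### B. Long time

The values of $\lambda$ for which $\mathsf M\ge0$ at $\tau=\infty$ form an interval $[\lambda_-,\lambda_+]$, with $\lambda_-\le-1/T$ and $\lambda_+>0$. Outside it, $Z$ is infinite for large $\tau$. In its interior, $Ze^{-\tau\mu(\lambda)}\to g(\lambda)$ with
$$\mu(\lambda)=-\frac1{4\pi}\int_{-\infty}^{\infty}d\omega\,\ln\Delta_\lambda(\omega) \tag{8}$$
(Appendix A). For AOUPs this is Eq. (21) of Ref. [12], which therefore holds for all $N$.

The prefactor is also explicit. Let $\psi(t)$ be the inverse Fourier transform of $\ln\Delta_\lambda$, and put $\Delta_+(s)\equiv\exp\int_0^\infty dt\,e^{-st}\psi(t)$. If the response has simple poles, $2\gamma h_1(t)=\sum_jr_je^{-s_jt}$, then
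$$g(\lambda)=\frac{\exp[-\frac12\int_0^\infty dt\,t\psi(t)^2]}{\sqrt{\det(1-\lambda^2T^2\mathcal K^2)}},\qquad \mathcal K_{jk}\equiv\frac{r_j}{\Delta_+(s_j)(s_j+s_k)}. \tag{9}$$
The cutoffs $\lambda_\pm$ are the first points on either side of zero where $\min_\omega\Delta_\lambda$ or this determinant vanishes.

The current $Q/\tau$ obeys a large-deviation principle on the whole real line, including any linear tails, with
$$I_N(\mathcal Q)=\sup_{\lambda_-<\lambda<\lambda_+}[\lambda\mathcal Q-\mu(\lambda)]. \tag{10}$$

## IV. Thermodynamic limit

From now on the chain is uniform: $m_i=1$, $k_1=\dots=k_{N-1}=1$, and $S_\ell=S>0$. The pinning, end springs and bath parameters are arbitrary but fixed. The limit $\tau\to\infty$ is always taken first.

### A. Green's function and band edges

The phonon band is $\omega_q^2=k_{\rm p}+2-2\cos q$ for $0\le q\le\pi$, with group velocity $c_q=\sin q/\omega_q$. For $\omega\ge0$ let $\chi+\chi^{-1}=k_{\rm p}+2-\omega^2$, with $\chi=e^{-iq}$ in the band and $|\chi|<1$ outside it. Define
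$$z_\alpha\equiv1-k_\alpha-i\omega\gamma_\alpha,\qquad\sigma_\alpha\equiv\frac{\chi-z_\alpha}{1-z_\alpha\chi}.$$
The sequence $\chi^\ell-\sigma_{\rm R}\chi^{2N+1-\ell}$ solves the bulk equations and the equation at the right end. Normalizing it at the left end gives
$$G_{1,\ell}=\frac{\chi^\ell\,[1-\sigma_{\rm R}\chi^{2(N-\ell)+1}]}{(1-z_{\rm L}\chi)\,(1-\sigma_{\rm L}\sigma_{\rm R}\chi^{2N})}. \tag{11}$$

In the band, the probability that end $\alpha$ absorbs a phonon, and the amplitude that survives a round trip, are
$$t_\alpha\equiv1-|\sigma_\alpha|^2=\frac{4\gamma_\alpha\omega_q\sin q}{|1-z_\alpha e^{-iq}|^2},\qquad\rho\equiv\sqrt{(1-t_{\rm L})(1-t_{\rm R})}. \tag{12}$$

We call a band edge *reflecting* if both $t_\alpha$ vanish there. The upper edge always is. The lower edge is reflecting unless the chain is unpinned and has a free end. At wavenumber distance $d$ from a reflecting edge, $c_qt_\alpha\simeq4\tilde\gamma_\alpha d^2$, where
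$$\tilde\gamma_\alpha=\frac{\gamma_\alpha}{k_\alpha^2+k_{\rm p}\gamma_\alpha^2}\ \ \text{(lower)},\qquad\tilde\gamma_\alpha=\frac{\gamma_\alpha}{(2-k_\alpha)^2+(k_{\rm p}+4)\gamma_\alpha^2}\ \ \text{(upper)}.$$
For each reflecting edge $e$, of frequency $\omega_e$, we define
$$\nu_e\equiv2\pi^2(\tilde\gamma_{\rm L}+\tilde\gamma_{\rm R}),\qquad x_e\equiv\frac{\pi^2(\tilde\gamma_{\rm L}+\tilde\gamma_{\rm R})^2}{\tilde\gamma_{\rm L}S(\omega_e)},\qquad x_*\equiv\min_ex_e. \tag{13}$$
Sums over $e$ run over the reflecting edges. The results of the next two subsections are proved in Appendix B.

### B. Large deviations of the heat per particle

For every $x\le0$,
$$\varphi(x)\equiv\lim_{N\to\infty}\mu(x/N)=-\frac1{2\pi}\int_0^\pi dq\,c_q\ln\frac{P_q+\sqrt{P_q^2-4\rho^2}}2, \tag{14}$$
where
$$P_q\equiv1+\rho^2-x\mathcal A_q,\qquad\mathcal A_q\equiv\frac{S(\omega_q)\,t_{\rm L}(2-t_{\rm R})}{2c_q}.$$
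The mean current $\kappa_1=\langle Q\rangle/\tau$ satisfies
$$\frac{\kappa_1}N\to\bar u\equiv\varphi'(0^-)=\frac1{4\pi}\int_0^\pi dq\,\frac{S(\omega_q)\,t_{\rm L}(2-t_{\rm R})}{t_{\rm L}+t_{\rm R}-t_{\rm L}t_{\rm R}}. \tag{15}$$
For every $u>0$,
$$\boxed{I_\infty(u)\equiv\lim_{N\to\infty}I_N(Nu)=\sup_{x\le0}[xu-\varphi(x)].} \tag{16}$$
This function is positive for $u<\bar u$ and zero for $u\ge\bar u$. It vanishes cubically at the mean:
$$I_\infty(u)\simeq\frac{4(\bar u-u)^3}{27b^2}\quad(u\uparrow\bar u),\qquad b\equiv\sum_e\frac{\nu_e}{6x_e^{3/2}}. \tag{17}$$
Above the mean, the cost is smaller by a factor of order $N^2$:
$$\lim_{N\to\infty}N^2I_N(Nu)=x_*(u-\bar u),\qquad u>\bar u. \tag{18}$$

### C. Crossover near the mean

The two regimes are joined by a scaling function that contains no parameter of the model:
$$\mathcal G(y)\equiv\sum_{j=1}^\infty\Big[j^2-j\sqrt{j^2-y}-\frac y2\Big]. \tag{19}$$
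The upper cutoff satisfies $N^3\lambda_+\to x_*$. Locally uniformly in ${\rm Re}\,x<x_*$, the integral (8) satisfies
$$\boxed{\lim_{N\to\infty}\big[N^3\mu(x/N^3)-x\kappa_1\big]=\mathcal F(x)\equiv\sum_e\frac{\nu_e}2\,\mathcal G(x/x_e).} \tag{20}$$
Consequently, for every real $y$,
$$\lim_{N\to\infty}N^3I_N(\kappa_1+y)=\sup_{x<x_*}[xy-\mathcal F(x)]. \tag{21}$$

The $j$th term of Eq. (19) comes from the $j$th resonance from the edge, whose linewidth is $\nu_ej^2/N^3$. As $x\uparrow x_*$, the excess current $\mathcal F'(x)$ diverges through the term $j=1$ alone. A large excess of heat is thus carried by the outermost resonance of the dominant edge. This is a condensation of fluctuations in the sense of Ref. [14], and here it sets in at the mean itself.

## V. Cumulants of heat flow

The scaled cumulants are $\kappa_n\equiv\lim_{\tau\to\infty}\langle Q^n\rangle_c/\tau=\mu^{(n)}(0)$. Equation (20) holds for complex $x$, so it may be differentiated. For every $n\ge2$,
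$$\lim_{N\to\infty}\frac{\kappa_n}{N^{3(n-1)}}=\frac{(2n-3)!!}{2^{n+1}}\,\zeta(2n-2)\sum_e\frac{\nu_e}{x_e^n}, \tag{22}$$
where $\zeta$ is the Riemann zeta function. In particular,
$$\kappa_2\simeq\frac{N^3}{24}\sum_e\frac{\tilde\gamma_{\rm L}^2\,S(\omega_e)^2}{(\tilde\gamma_{\rm L}+\tilde\gamma_{\rm R})^3}. \tag{23}$$
Pinning and boundary conditions change the amplitudes but never the exponents, because the upper edge always contributes. The bath temperatures drop out.

For example, take $k_{\rm p}=0$, $k_{\rm L}=k_{\rm R}=1$ and $\gamma_{\rm L}=\gamma_{\rm R}=\gamma$. Then
$$\kappa_1\simeq\frac N{4\pi}\int_0^\pi dq\,S(\omega_q),\qquad\kappa_2\simeq\frac{S(0)^2+(1+4\gamma^2)S(2)^2}{192\,\gamma}\,N^3 .$$
The ratio $\kappa_2/\kappa_1^2$ grows linearly with $N$. Adding independently driven particles makes the long-time heat current less precise.

## VI. Run-and-tumble and active Brownian particles

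We now drop the Gaussian assumption. Let $f_\ell(t)=f(Y_\ell(t))$, where $f$ is bounded and centered and the $Y_\ell$ are independent copies of a stationary Markov process. We assume that its transition density $p_t$, relative to the stationary law, satisfies
$$\sup_{y,y'}|p_t(y,y')-1|\le Ce^{-t/t_0}\qquad(t\ge1), \tag{24}$$
and that $S>0$ as before.

This covers the RTP, whose force flips between $\pm f_0$, and the ABP, whose force is $f_0\cos\theta$ with a diffusing angle $\theta$. Both have the power spectrum of an AOUP.

The heat is no longer a quadratic form in Gaussian variables, and Eq. (5) does not apply. Nevertheless, the limit (16) is unchanged. For $0<u<\bar u$,
$$\boxed{\lim_{N\to\infty}\limsup_{\tau\to\infty}\Big|\frac1\tau\ln{\rm Prob}(Q\le Nu\tau)+I_\infty(u)\Big|=0.} \tag{25}$$
For $u>\bar u$ and large $N$,
$$\liminf_{\tau\to\infty}\frac1\tau\ln{\rm Prob}(Q\ge Nu\tau)\ge-\frac{Cu}{N^2}. \tag{26}$$
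The mean current equals that of the Gaussian chain with the same spectrum, and for $n\ge2$,
$$\kappa_n=\kappa_n^{\rm Gauss}+O(N^{3n-5}). \tag{27}$$
Hence Eqs. (22) and (23) hold for RTPs and ABPs.

Equation (25) does not follow from the central limit theorem, because it concerns probabilities that are exponentially small in $\tau$ at fixed $N$. Its proof rests on a comparison with Gaussian averages that is uniform in the dimension (Appendix C). Appendix D derives Eqs. (25)–(27).

## VII. Summary

We obtained the characteristic function of the heat in a Gaussian active chain at all sizes and times, and proved the formula hypothesized in Ref. [12]. For long uniform chains we found the large-deviation function, its condensation transition, the crossover function, and the leading behavior of every cumulant. The limiting large-deviation function and the leading cumulants are shared by AOUPs, RTPs and ABPs.

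The slope in Eq. (18) and the full crossover (21) are proved only for Gaussian propulsion. For RTPs and ABPs we have the bound (26) and all Taylor coefficients of $\mathcal F$. Whether synchronization of the propulsion with an edge mode changes that slope remains open.

## Appendix A: Detailed derivation of Eqs. (8)–(10)

The operator $\mathsf M$ at time $\tau$ is the compression of its half-line version $\mathsf M_\infty$. The latter is a quadratic polynomial in $\lambda$ that equals 1 at $\lambda=0$. Its $\lambda^2$ coefficient is $-T\mathsf K$, which is nonzero and nonpositive.

By concavity, $\{\lambda:\mathsf M_\infty\ge0\}$ is a bounded interval. In its interior $\mathsf M_\infty\ge\epsilon>0$, and hence $\Delta_\lambda\ge\epsilon$. Outside it, all sufficiently long compressions fail to be positive.

In the interior we factorize
$$\det\mathsf M=\det\mathsf W(\Delta_\lambda)\,\det[1-\lambda^2T^2\mathsf H^\dagger\mathsf W(\Delta_\lambda)^{-1}\mathsf H].$$
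The symbol is positive, and $\Delta_\lambda-1$ is integrable with an exponentially decaying kernel. The Kac-Akhiezer theorem [15] then states that
$$\ln\det\mathsf W(\Delta_\lambda)=\frac\tau{2\pi}\int d\omega\ln\Delta_\lambda+\int_0^\infty dt\,t\psi(t)^2+o(1).$$
The second determinant tends to its positive half-line value, since $\mathsf H$ has finite rank and the inverse compressions converge strongly. This proves Eq. (8). For small complex $\lambda$, $\tau^{-1}\ln Z$ is bounded and analytic, so its derivatives converge too.

On the half-line, $\mathsf W(\Delta_\lambda)^{-1}=\mathsf U\mathsf U^\dagger$, where $\mathsf U$ is the causal filter $1/\Delta_+(i\omega)$. Since $\mathsf U^\dagger e^{-st}=e^{-st}/\Delta_+(s)$, the operator $\mathsf U^\dagger\mathsf H$ has the real symmetric kernel $\sum_jr_je^{-s_j(t+t')}/\Delta_+(s_j)$. Its nonzero eigenvalues are those of $\mathcal K$, which gives Eq. (9).

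In Eq. (10), the upper bound on probabilities is Chebyshev's inequality. The Gärtner-Ellis theorem [16] gives the lower bound at each $\mathcal Q_0=\mu'(\lambda)$. For the remaining currents we use the standard argument for Gaussian quadratic forms [17].

Diagonalize $Q-\langle Q\rangle=\frac12\sum_k\alpha_k(g_k^2-1)$, with independent standard normal variables $g_k$. The largest eigenvalue $\alpha_1$ tends to $1/\lambda_+$. Removing its term leaves $\mu$ unchanged. A current $\mathcal Q>\mathcal Q_0$ can therefore be realized at a cost
$$\lambda\mathcal Q_0-\mu(\lambda)+\lambda_+(\mathcal Q-\mathcal Q_0),$$
by letting $g_1$ carry the excess. For $\mathcal Q\ge\sup\mu'$, this tends to Eq. (10) as $\lambda\uparrow\lambda_+$. The other tail is treated in the same way.

## Appendix B: Detailed derivation of the thermodynamic limit

Here $C$ and $c$ denote positive constants independent of $N$, which is large. Put $a_*(\omega)\equiv\max_\ell a_\ell(\omega)$.

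### 1. Uniform bounds

Outside the band and near a reflecting edge, $|1-z_\alpha\chi|\ge c$. Indeed, for real $\chi$ and $\omega>0$, $z_\alpha\chi$ is not real. At $\omega=0$ we have $1-z_\alpha\chi=1-\chi+k_\alpha\chi>0$, and $z_\alpha\chi\to0$ as $\omega\to\infty$.

Near a reflecting edge write $\chi=\pm e^{-\epsilon}$, so that $\sigma_\alpha=\pm[1+O(\epsilon)]$. Suppose that $\epsilon$ is positive, or imaginary with $|\epsilon|\le\pi/2N$. Then the bracket in Eq. (11) is at most $C\min(1,N|\epsilon|)$ in modulus, and the denominator is at least $c\min(1,N|\epsilon|)$. Farther outside the band, $\sigma_{\rm L}\sigma_{\rm R}\chi^{2N}\to0$ uniformly. Thus
$$a_\ell\le C\omega^2|\chi|^{2\ell}\qquad\text{outside the band, and for }d\le\pi/2N. \tag{B1}$$
The function $\omega^2|\chi|^2$ is bounded and integrable.

In the band, Eqs. (11) and (12) give
$$a_\ell=\frac{t_{\rm L}}{2c_q}\,\frac{|1-\sigma_{\rm R}\chi^{2(N-\ell)+1}|^2}{(1-\rho)^2+4\rho\sin^2(\theta/2)}, \tag{B2}$$
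where $\pm\theta$ is the phase of $\sigma_{\rm L}\sigma_{\rm R}\chi^{2N}$. The ratio $t_{\rm L}/c_q$ is bounded. Away from reflecting edges $\rho\le1-c$, so $a_*\le C$.

Near a reflecting edge, $\theta=2Nd+\vartheta(d)$, with $\vartheta$ smooth and $\vartheta(0)=0$. Call the interval $|d-\pi j/N|\le\pi/2N$ *cell* $j$, for $j\ge1$. We have $1-\rho\ge t_{\rm L}/2$, and $t_{\rm L}$ varies by a bounded factor within a cell. Therefore, in cell $j$,
$$a_*\le\frac8{c_qt_{\rm L}}\le\frac{CN^2}{j^2},\qquad\int_{\rm cell}d\omega\,a_*\le\frac CN\int_{-\infty}^\infty\frac{t_{\rm L}\,d\theta}{t_{\rm L}^2+\theta^2}\le\frac{C'}N, \tag{B3}$$
with $t_{\rm L}$ in the last integral evaluated at the center of the cell. Altogether,
$$\sup_\omega a_*\le CN^2,\qquad\int d\omega\,a_*\le C. \tag{B4}$$
In particular, $\int A\le CN$ and $\int\mathcal T\le C$.

### 2. The scale $\lambda=x/N$

For $x\le0$, these bounds give
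$$\mu(x/N)=-\frac1{2\pi}\int_0^\infty d\omega\,\ln(1-xA/N)+O(1/N).$$
The region outside the band contributes $o(1)$, by Eq. (B1) and dominated convergence. Wavenumbers within $\delta$ of an edge contribute $O(\delta+1/N)$, by Eq. (B3).

In the rest of the band, summing Eq. (B2) over $\ell$ gives
$$\frac AN=\frac{\mathcal A_q}{|1-\sigma_{\rm L}\sigma_{\rm R}e^{-2iNq}|^2}+O(1/N).$$
The fast phase $2Nq$ equidistributes, as it does in passive chains [3]. The average of $\ln(P-2\rho\cos\theta)$ over $\theta$ is $\ln[(P+\sqrt{P^2-4\rho^2})/2]$, which vanishes for $P=1+\rho^2$. Letting $\delta\to0$ gives Eq. (14). The same steps applied to $\int A/N$ give Eq. (15).

The derivative
$$\varphi'(x)=\frac1{2\pi}\int_0^\pi\frac{dq\;c_q\mathcal A_q}{\sqrt{[(1-\rho)^2-x\mathcal A_q][(1+\rho)^2-x\mathcal A_q]}}$$
increases strictly from $0$ to $\bar u$. For $0<u<\bar u$, the concave functions $xu-\mu(x/N)$ therefore converge to a function with a unique maximum at some $x<0$. Their maxima converge, which proves Eq. (16) in this range.

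Near a reflecting edge,
$$\frac{c_q\mathcal A_q}{1-\rho^2}\to\frac{\nu_e}{2x_e},\qquad\frac{\mathcal A_q}{(1-\rho)^2}\simeq\frac{\pi^2}{x_ed^2}.$$
The integrand of $\bar u-\varphi'(x)$ is at most $C\min(1,|x|/d^2)$ there, and is $O(|x|)$ elsewhere. Rescaling $d$ by $\sqrt{|x|}$ and using dominated convergence,
$$\bar u-\varphi'(x)\simeq\sum_e\frac{\nu_e}{4\pi x_e}\int_0^\infty ds\Big[1-\frac s{\sqrt{s^2+\pi^2|x|/x_e}}\Big]=\frac32\,b\sqrt{|x|}.$$
Integrating $I_\infty'(u)=x$ gives Eq. (17).

### 3. The scale $\lambda=x/N^3$

Fix a reflecting edge and a cell $j$. Let $\omega_j$ be the frequency at which $\theta=2\pi j$, and put $\omega=\omega_j+s/N^3$. For bounded $s$,
$$1-\rho\simeq\frac{\nu_ej^2}{N^2c_q},\qquad|\theta-2\pi j|\simeq\frac{2|s|}{N^2c_q}.$$
The numerator in Eq. (B2), averaged over $\ell$, tends to 2. Hence, locally uniformly in $s$,
$$\frac A{N^3}\to\frac1{x_ej^2}\,\frac1{1+(2s/\nu_ej^2)^2}. \tag{B5}$$
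On the whole cell, Eq. (B2) also gives $A/N^3\le C_j/(1+s^2)$.

Together with Eq. (B3), this shows that $\sup_\omega A/N^3\to1/x_*$. Now $\mathsf M_\infty\ge0$ requires $\Delta_\lambda\ge0$. Conversely, it is implied by $\Delta_\lambda\ge\lambda^2T^2$, because $\|\mathsf H\|\le1$. Therefore $N^3\lambda_+\to x_*$.

Let $\Psi(y)\equiv-\ln(1-y)-y$. On compact subsets of ${\rm Re}\,x<x_*$, expanding Eq. (6) gives
$$-\ln\Delta_\lambda-\lambda[A-(T-T_{\rm R})\mathcal T]=\Psi(\lambda A)+O\big(|\lambda|^2(A+\mathcal T)\big).$$
It follows that
$$N^3\mu(x/N^3)-x\kappa_1=\frac{N^3}{2\pi}\int_0^\infty d\omega\,\Psi(xA/N^3)+O(N^{-2}).$$
Here $|\Psi(\lambda A)|\le C|\lambda A|^2$. By Eq. (B3), cell $j$ contributes at most $C/j^2$. The frequencies where $a_*\le C$ contribute $O(1/N)$.

We may therefore take the limit cell by cell, using Eq. (B5) and
$$\int_{-\infty}^\infty ds\,\Psi\Big(\frac y{1+s^2}\Big)=2\pi\Big[1-\sqrt{1-y}-\frac y2\Big].$$
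This gives Eq. (20). Equation (21) follows because $\mathcal F'$ increases from $-\infty$ to $+\infty$.

Finally, for $u>\bar u$ and any $0<x<x_*$, Eqs. (10) and (20) give
$$\frac x{N^3}(Nu-\kappa_1)-O(N^{-3})\le I_N(Nu)\le\lambda_+(Nu-\kappa_1).$$
This proves Eq. (18), and Eq. (16) for $u>\bar u$. Convexity covers $u=\bar u$.

## Appendix C: Comparison with a Gaussian average

Let $\xi_1,\dots,\xi_n$ be independent centered random vectors in Hilbert spaces, with $\|\xi_k\|\le R$. Let $B_k$ map these spaces into a common one. Assume that their Hilbert-Schmidt norms are at most $\beta$, and that $\|\sum_kB_kB_k^\dagger\|\le c_0\beta^{-4}$.

Put $y_k=B_k\xi_k$, with covariance $C_k$. For a fixed vector $y_0$, put $y=y_0+\sum_ky_k$. We show that
$$-\|y_0\|^2-n\beta^2o(1)\le\ln\langle e^{-\|y\|^2/2}\rangle+\tfrac12\ln\det\Big(1+\sum_kC_k\Big)\le n\beta^2o(1). \tag{C1}$$
Here $o(1)\to0$ as $\beta\to0$, at a rate that depends only on $R$ and $c_0$. The proof is in the spirit of stochastic-control proofs of Gaussian inequalities [18].

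### 1. Preliminaries

Let $\mathbb P$ be a trial law for the $\xi_k$, with expectation $\mathbb E$. Let $D_k$ be the relative entropy of its conditional law of $\xi_k$, given the earlier variables, with respect to the true law. The Gibbs variational principle reads
$$-\ln\langle e^{-\|y\|^2/2}\rangle=\min_{\mathbb P}\mathcal J,\qquad\mathcal J\equiv\tfrac12\mathbb E\|y\|^2+D,\qquad D\equiv\sum_k\mathbb ED_k .$$
Write $y_k=m_k+d_k$, where $m_k$ is the conditional mean under $\mathbb P$. For $0\le\epsilon\le1$ define
$$C_k^\epsilon\equiv C_k+\epsilon B_kB_k^\dagger,\qquad\Lambda_k\equiv1+\sum_{i>k}C_i^\epsilon,\qquad p_k\equiv\sum_{i<k}\Lambda_i^{-1}d_i,\qquad p\equiv p_{n+1}.$$
The sequence $p_k$ is a martingale under $\mathbb P$. We need three facts.

First, orthogonality of martingale increments gives
$$\Theta\equiv\sum_k\mathbb E(d_k,\Lambda_k^{-1}d_k)=\mathbb E\|p\|^2+\sum_k\mathbb E(p_k,C_k^\epsilon p_k). \tag{C2}$$

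Second, if $D=O(n\beta^2)$, then
$$\Theta=\ln\det\Big(1+\sum_kC_k\Big)+O(\epsilon n\beta^2+n\beta^3). \tag{C3}$$
Indeed, by Pinsker's inequality, the $k$th term of $\Theta$ differs from ${\rm tr}\,\Lambda_k^{-1}C_k$ by at most $C\beta^2\,\mathbb E\sqrt{D_k}$. These errors sum to at most $C\beta^2\sqrt{nD}$. Moreover,
$${\rm tr}\,\Lambda_k^{-1}C_k=\ln\det\Lambda_{k-1}-\ln\det\Lambda_k+O(\epsilon\beta^2+\beta^4),$$
and the sum telescopes.

Third, suppose that the conditional covariance of each $d_k$ is at most $KC_k^\epsilon$. Then $z_k\equiv R\|B_k^\dagger p_k\|$ satisfies
$$\mathbb Ez_k^r\le C_{r,K}\,\beta^r\qquad(r\ge2). \tag{C4}$$
For small $\beta$ we have $\Lambda_i^{-1}C_i^\epsilon\Lambda_i^{-1}\le2(\Lambda_i^{-1}-\Lambda_{i-1}^{-1})$. The conditional variances of the increments of $B_k^\dagger p_k$ therefore sum to at most $2K\beta^2$. Each increment has norm at most $2R\beta^2$.

The Burkholder-Rosenthal inequality [19] bounds the $L^r$ norm of a Hilbert-valued martingale by a constant times the sum of the $L^r$ norms of its conditional square function and its largest increment. This gives Eq. (C4). Note also that $|(p_k,y_k)|\le z_k$.

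### 2. Upper bound in Eq. (C1)

We must bound $\mathcal J$ from below for every $\mathbb P$. We may assume $D\le R^2n\beta^2$, since otherwise $D$ already exceeds the logarithm of the determinant. Fix $\epsilon>0$. Equation (C4) then holds with $K=R^2/\epsilon$.

We use $\frac12\|y\|^2\ge(p,y)-\frac12\|p\|^2$ and $\mathbb E(p,y)=\Theta+\sum_k\mathbb E(p_k,m_k)$. The entropy inequality, applied to $\xi_k$ at fixed $p_k$, gives
$$D_k+(p_k,m_k)\ge-\ln\langle e^{-(p_k,y_k)}\rangle\ge-\tfrac12(p_k,C_k^\epsilon p_k)-Cz_k^3 .$$
Adding these relations and using Eq. (C2),
$$\mathcal J\ge\tfrac12\Theta-C_\epsilon n\beta^3 .$$
The bound follows from Eq. (C3), on letting $\beta\to0$ and then $\epsilon\to0$.

### 3. Lower bound in Eq. (C1)

Take $\epsilon=0$, and let $\iota_k$ be the indicator of $z_k\le\frac12$. Define $\mathbb P$ recursively by giving $\xi_k$ the conditional density $1-\iota_k(p_k,y_k)$ relative to its true law. Then
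$$m_k=-\iota_kC_kp_k,\qquad D_k\le\tfrac12(p_k,C_kp_k)+Cz_k^3 .$$
Equation (C4) holds with $K=3/2$, so $D=O(n\beta^2)$.

Summation by parts gives $\sum_kd_k=p+\sum_kC_kp_k$. Hence $y=y_0+p+y'$, with $y'=\sum_k(1-\iota_k)C_kp_k$. By Eq. (C4) with $r=10$,
$$\mathbb E\|y'\|^2\le\Big\|\sum_kC_k\Big\|\sum_k\mathbb E[(1-\iota_k)z_k^2]\le Cn\beta^6 .$$
Now use $\|y\|^2\le(1+\beta)\|y_0+p\|^2+(1+\beta^{-1})\|y'\|^2$, together with $\mathbb Ep=0$ and Eq. (C2). The result is
$$\mathcal J\le\|y_0\|^2+\tfrac12\Theta+Cn\beta^3 ,$$
and Eq. (C3) completes the proof.

## Appendix D: Detailed derivation of Eqs. (25)–(27)

### 1. Removing the thermal noise

Let $w^{\rm a}=\sqrt{2\gamma}\sum_\ell h_\ell*f_\ell$ be the active part of $w$, and let $\mathsf M_0$ be $\mathsf M$ with $A=0$. Averaging Eq. (7) over the thermal part of $w$ gives
$$\langle e^{\lambda Q}|F\rangle=[\det\mathsf M_0]^{-1/2}\exp\!\big[\tfrac12\lambda(1+\lambda T)(w^{\rm a},\mathsf M_0^{-1}w^{\rm a})\big]. \tag{D1}$$
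For small $\lambda$, the operator $\mathsf M_0-1$ has norm $O(|\lambda|)$ and trace norm $O(|\lambda|\tau)$, uniformly in $N$.

Put $\lambda=-s/N$ with $s>0$. The exponent in Eq. (D1) is then $-(s/2N)[1+O(1/N)]\|w^{\rm a}\|^2$. The forces before time zero contribute to $w^{\rm a}$ a vector whose norm is bounded uniformly in $\tau$. Since $\varphi$ is continuous, it suffices to study $\langle e^{-\|y\|^2/2}\rangle$ for all $s>0$, where
$$y=\sum_\ell\int_0^\tau dt\,f_\ell(t)\,\mathsf e_{\ell t},\qquad\mathsf e_{\ell t}\equiv\sqrt{2\gamma s/N}\;h_\ell(\,\cdot-t)\in L^2(0,\tau).$$
By Eq. (B4), $\|\mathsf e_{\ell t}\|^2\le C/N$.

The covariance of $y$ differs from $\mathsf W(sA/N)$ by $O(\sqrt\tau)$ in trace norm at fixed $N$. Appendices A and B therefore give
$$\lim_{N\to\infty}\lim_{\tau\to\infty}\Big[-\frac1{2\tau}\ln\det(1+{\rm Cov}\,y)\Big]=\varphi(-s). \tag{D2}$$

### 2. Lower tail

Fix a large $L$, and condition on the states $Y_\ell(iL)$ for all $\ell$ and all integers $i$. We may take $\tau/L$ to be an integer, since an incomplete block adds only a bounded vector to $y$.

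The $n=N\tau/L$ blocks of force are conditionally independent. Let $\xi_k$ be these blocks, conditionally centered, and let $y_0$ be the conditional mean of $y$. Appendix C applies with $R=C\sqrt L$ and $\beta^2=CL/N$, because $\|\sum_kB_kB_k^\dagger\|\le CN^2$ by Eq. (B4). Note that $n\beta^2=C\tau$.

We next compare the conditional and stationary covariances. Remove a margin of length $L^{1/4}$ from each end of a block. The margins contribute a vector of norm at most $CL^{1/4}/\sqrt N$. The interior contributes a vector with second moment at most $CL/N$. By Eq. (24), the conditional law of the interior has density $1+O(e^{-L^{1/4}/t_0})$ relative to the stationary law.

By the Cauchy-Schwarz inequality, conditioning changes the covariance of a block by at most $CL^{3/4}/N$ in trace norm. The stationary covariances between different blocks add up to at most $C\tau/L$. Thus, uniformly in the conditioning,
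$$\Big\|\sum_kC_k-{\rm Cov}\,y\Big\|_1\le C\tau L^{-1/4}. \tag{D3}$$
Taking the trace and averaging also gives $\langle\|y_0\|^2\rangle\le C\tau L^{-1/4}$.

The function $\ln\det(1+\cdot)$ is Lipschitz in trace norm on positive operators. We combine Eqs. (C1) and (D1)–(D3), and average over the conditioning, using Jensen's inequality for the lower bound. Letting $\tau$, then $N$, then $L$ tend to infinity gives
$$\lim_{N\to\infty}\limsup_{\tau\to\infty}\big|\tau^{-1}\ln Z(x/N,\tau)-\varphi(x)\big|=0\qquad(x<0). \tag{D4}$$

Chebyshev's inequality now gives the upper bound on the probability in Eq. (25). For the lower bound, choose $x<0$ with $\varphi'(x)=u-\delta$ and tilt by $e^{xQ/N}$. By Eq. (D4) at neighboring values of $x$, the tilted law concentrates on $u-2\delta<Q/N\tau<u$ once $N$ is large. Undoing the tilt and letting $\delta\to0$ proves Eq. (25).

### 3. Upper tail

Let $\omega_1$ be the first resonance at the upper edge. By Eqs. (B4) and (B5), $a_*(\omega_1)\le CN^2$ and $\sum_\ell a_\ell(\omega_1)\ge cN^3$. For suitable phases $\phi_\ell$, and up to a term bounded in $\tau$,
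$$\mathcal X\equiv\int_0^\tau dt\,w^{\rm a}(t)\cos\omega_1t=\sum_\ell\sqrt{a_\ell(\omega_1)}\int_0^\tau dt\,f_\ell(t)\cos(\omega_1t+\phi_\ell).$$
Condition as before, with $L$ large and fixed. The block terms are independent and bounded by $CLN$. The margin estimate gives them variances $a_\ell[LS(\omega_1)/2+O(L^{3/4})]$. Their total variance $\mathcal V$ is therefore of order $N^3\tau$.

Kolmogorov's lower bound [20] applies to a sum of independent centered terms bounded by $K$, with total variance $\mathcal V$. It states that the sum exceeds $t$ with probability at least $e^{-t^2/\mathcal V}$, provided $t^2/\mathcal V$ is large and $tK/\mathcal V$ is small. We apply it with $t=3\sqrt{Nu}\,\tau$, in the direction of the conditional mean of $\mathcal X$.

With probability at least $e^{-Cu\tau/N^2}$, we then have $\|w^{\rm a}\|^2\ge\mathcal X^2/\tau\ge4Nu\tau$. Given $F$, Eq. (D1) shows that $Q$ has mean $\frac12\|w^{\rm a}\|^2+O(\tau)$ and variance $O(\|w^{\rm a}\|^2+\tau)$. So $Q\ge Nu\tau$ with conditional probability tending to one, which proves Eq. (26).

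### 4. Cumulants

The heat is quadratic in the active and thermal noises. The formula for cumulants of products [21] writes $\kappa_n$ as a finite sum of connected diagrams with $n$ lines. Each vertex is a cumulant of a single noise and has degree at least two.

All kernels decay exponentially at fixed $N$, so frequency is conserved at each vertex as $\tau\to\infty$. By Eq. (24) the cumulant functions are integrable, and so the vertex factors are bounded. A line between noises $\alpha$ and $\alpha'$ carries
$$\gamma\hat h_\alpha^*\hat h_{\alpha'}-\tfrac12(\delta_{\alpha,\rm L}\hat h_{\alpha'}+\delta_{\alpha',\rm L}\hat h_\alpha^*),$$
where $\hat h_{\rm L}\equiv\hat h_1$ and $\hat h_{\rm R}\equiv\hat h_N$. These two functions are bounded uniformly in $N$, by Eq. (4).

The diagrams whose vertices all have degree two sum to $\kappa_n^{\rm Gauss}$. Any other diagram has $v$ active vertices, with $1\le v\le n-1$. Thermal vertices have degree two, so we absorb them into the lines. Each resulting line between active vertices $\ell$ and $\ell'$ is bounded by $C|\hat h_\ell\hat h_{\ell'}|\le C'a_*$.

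Choose a spanning tree. Its $v-1$ lines are each bounded by $CN^2$. The other lines carry independent frequencies and each integrate to at most $C$, by Eq. (B4). The particle labels give a factor $N^v$. The diagram is therefore at most $CN^{3v-2}\le CN^{3n-5}$, which proves Eq. (27).
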